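# Poisson–Nijenhuis Structures for the Generalized Zakharov–Shabat System in Pole Gauge on an Arbitrary Adjoint Orbit, with and without Reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a recursion operator for the generalized Zakharov–Shabat system in pole gauge on every adjoint orbit of every complex simple Lie algebra, nilpotent orbits included. Its adjoint is the Nijenhuis tensor of a Poisson–Nijenhuis structure, and the $p$-th power of this tensor plays the same role under a $\mathbb Z_p$ reduction. Without reductions, the corank of the tensor is $\operatorname{rank}(1-w)$, where $w$ is the Weyl group element attached to the orbit by the Kazhdan–Lusztig map. There are that many independent local Casimir densities, and the tensor is invertible along their level sets.

## 1 Introduction

A soliton equation is usually studied through a Lax representation $[L,A]=0$. Fixing $L$ and varying $A$ produces a hierarchy of equations, much of whose structure is carried by its recursion operator. In the geometric approach of Magri and Morosi [13], the adjoint of this operator is a Nijenhuis tensor. Together with a Poisson tensor it forms a Poisson–Nijenhuis (P-N) structure on the manifold of potentials; see the monograph [8].

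We consider the generalized Zakharov–Shabat (GZS) system in pole gauge,
$$L=\partial_x-\lambda S(x),\qquad S(x)\in\mathcal O=\operatorname{Ad}_GJ .\tag{1}$$
Here $J$ is a nonzero element of a complex simple Lie algebra $\mathfrak g$ with adjoint group $G$. The customary factor $\mathrm i$ is absorbed into $S$. For $\mathfrak{sl}(2)$ and diagonal $J$, (1) is the linear problem of the Heisenberg ferromagnet, whose recursion operator was studied in [9].

Yanovski and Vilasi [20] treated $\mathfrak{sl}(n)$ with $J$ regular and semisimple. They restricted the Poisson tensors $P=\partial_x$ and $Q=\operatorname{ad}_S$ to the orbit and obtained a Nijenhuis tensor $N$. They also showed that $N^2$ takes its place under $\mathbb Z_2\times\mathbb Z_2$ reductions of Mikhailov type [15], such as that of [7], and they asked about the other classical algebras.

Further algebras and cyclic reductions were considered in [19], and the geometry of $\mathbb Z_p$ reductions in [21]. Non-regular Cartan elements appear in [10], matrix spin chains in [16], and Hermitian symmetric orbits in [1]. In all the treatments of the P-N structure of (1) known to us, $J$ is semisimple.

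This assumption is essential to the method. We shall see that on every other orbit the restriction theorem used in [20] fails. So does the nondegeneracy condition for Dirac reduction [5]. In the present article we remove the assumption and prove the following.

1. Every adjoint orbit carries a canonical P-N structure $(Q,N)$, which is that of [20] in the case considered there (Theorem 1).
2. The corank of $N$ is $\operatorname{rank}(1-w)$, where $w$ is the Kazhdan–Lusztig element of the orbit. The image of $N$ is cut out by that many local Casimir densities (Theorem 2).
3. For every automorphism of order $p$ and every $J$ of degree one in the associated grading, $(N^{p-1}Q,N^p)$ is a P-N structure on the reduced manifold (Theorem 3).

We start from the standard tensor $QP^{-1}$, which is tangent to all orbits, and invert it on its nondegenerate part. Splitting a Nijenhuis tensor into nilpotent and invertible parts is an idea from the reduction theory of [13, 14]. The main work is to determine this splitting for all orbits.

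## 2 Recursion operators for the GZS $\mathfrak g$-system in pole gauge

### 2.1 Preliminary results

Let $r$ be the rank of $\mathfrak g$, $\mathfrak h$ a Cartan subalgebra, $\Delta$ the root system and $\langle\,,\rangle$ the Killing form. The centralizers of $J$ are denoted by $\mathfrak g_J$ and $G_J$, so that $[J,\mathfrak g]=\mathfrak g_J^\perp$.

To prepare for reductions, we let $S$ take values in $\operatorname{Ad}_HJ$, where $H\subset G$ is a connected algebraic subgroup. The unreduced case is $H=G$.

We work in the formal calculus of variations, so no boundary conditions enter. Let $K$ be the field of rational functions of $S,S_x,S_{xx},\dots$ on the jets of curves in $\operatorname{Ad}_HJ$. Write $\partial=\partial_x$, and let $D$ be the skew field of fractions of $K[\partial]$. An *operator* is a matrix over $D$, and $*$ denotes the formal adjoint.

Ranks and dimensions are taken over $D$. They do not change when $K$ is extended. Put
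$$\mathfrak g_D=\mathfrak g\otimes D,\qquad T=[S,\mathfrak g_D].$$
Then $\dim T=\dim\mathcal O$, and for $H=G$ the space $T$ is the tangent space to the manifold of potentials.

Nonlocal multilinear expressions have the following meaning. Let $\xi,\eta,\zeta$ be formal scalar arguments and $A,B,C\in D$.

- The expression $C\big((A\xi)(B\eta)\big)$ is the element $C\otimes A\otimes B$ of $D\otimes_{K[\partial]}(D\otimes_KD)$, where $\partial$ acts on $D\otimes_KD$ by the Leibniz rule.
- The expression $\int(A\xi)(B\eta)(C\zeta)$ is the class of $A\otimes B\otimes C$ in $D\otimes_KD\otimes_KD$ modulo the image of $\partial$. Under the integral, operators are transferred by taking adjoints.
- For a tangent vector $X$, the derivative $A_X$ of a differential operator is taken coefficientwise. This derivation extends uniquely to $D$, with $(A^{-1})_X=-A^{-1}A_XA^{-1}$.

Taking exponentials as arguments gives the symbols used for non-local Poisson structures in [4].

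In the linear coordinates of $\mathfrak g$, with covectors $\alpha,\beta,\gamma$, put
$$\tau(A,B)(X,Y)=A_{BX}Y-B_{AY}X-BA_XY+AB_YX,$$
$$[\Pi,\Pi']=\sum_{\rm cyc}\int\big(\langle\beta,\Pi_{\Pi'\gamma}\alpha\rangle+\langle\beta,\Pi'_{\Pi\gamma}\alpha\rangle\big),$$
$$\mathcal C(\Pi,R)=\int\big(\langle\beta,R_{\Pi\alpha}X\rangle-\langle\alpha,R_{\Pi\beta}X\rangle-\langle\beta,\Pi_{RX}\alpha\rangle+\langle\beta,R\,\Pi_X\alpha\rangle+\langle\alpha,R_X\Pi\beta\rangle\big).$$
Thus $\tau(R,R)$ is the Nijenhuis torsion, $[\Pi,\Pi']$ is the Schouten bracket, and $\mathcal C$ is the Magri–Morosi concomitant.

Let $\Pi$ be skew-adjoint with values in the tangent space, and let $R$ preserve that space. The pair $(\Pi,R)$ is a *P-N structure* if $R\Pi=\Pi R^*$ and if $[\Pi,\Pi]$, $\tau(R,R)$ and $\mathcal C(\Pi,R)$ vanish for tangent $X,Y$.

We shall also use a moving frame. Write $S=\operatorname{Ad}_gJ$ with $g(x)\in H$, and put $q=g^{-1}g_x$. This embeds $K$ in the field of rational functions on the jets of $H$, where the components of $q\in\operatorname{Lie}H$ are differentially independent. Conjugation by $\operatorname{Ad}_g$ replaces $S$ by $J$ and $\partial$ by
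$$\nabla=\partial+\operatorname{ad}_q .$$

### 2.2 Calculation of the recursion operators

Put
$$Q=\operatorname{ad}_S,\qquad M=\operatorname{ad}_S\partial^{-1}.$$
The image of $M$ is $T$. Since $\mathfrak g_D$ has finite dimension, Fitting's lemma gives, for large $\nu$,
$$\mathfrak g_D=\operatorname{im}M^\nu\oplus\ker M^\nu .\tag{2}$$

**Definition.** $N$ is the operator equal to $M^{-1}$ on the first summand of (2) and to zero on the second. In other words, $N$ is the Drazin inverse [6] of $M$. The *recursion operator* of (1) is $N^*$.

The operator $N$ takes values in $T$, and $E=MN$ is the projector onto $\operatorname{im}M^\nu$.

The name has its usual origin. An adjoint solution $\chi$ of (1) satisfies $\chi_x=\lambda[S,\chi]$, which is the differential form of the eigenvalue problem $M^*\chi=\lambda^{-1}\chi$.

**Proposition 1.** *Let $J$ be semisimple. Let $\pi$ and $\pi^0$ be the orthogonal projectors onto $[S,\mathfrak g]$ and $\mathfrak g_S$, and let $\partial^0$ be the operator $\pi^0\partial$ on $\mathfrak g_S$. Then $M$ is invertible on $T$, and*
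$$NX=\pi\partial\big(1-(\partial^0)^{-1}\pi^0\partial\big)\operatorname{ad}_S^{-1}X,\qquad X\in T.$$

*Proof.* The leading coefficient of $\partial^0$ is the identity, so $\partial^0$ is invertible. The vector $u=(1-(\partial^0)^{-1}\pi^0\partial)\operatorname{ad}_S^{-1}X$ satisfies $\pi^0\partial u=0$. Hence $\partial u\in T$, and $M\partial u=[S,u]=X$. ∎

Suppose that $J$ is also regular. Choose a basis $J_1,\dots,J_r$ of $\mathfrak g_J$, with Gram matrix $\mathcal G$, and let $\mathbf S$ be the row with entries $\operatorname{Ad}_gJ_k$. These entries are functions of $S$, and their derivatives lie in $T$. The formula becomes
$$NX=\pi\partial(\operatorname{ad}_S^{-1}X)-\mathbf S_x\,\mathcal G^{-1}\partial^{-1}\langle\partial(\operatorname{ad}_S^{-1}X),\mathbf S\rangle .$$
For $\mathfrak{sl}(n)$ this is the Nijenhuis tensor of [20].

**Proposition 2.** *If $J$ is not semisimple, then $M$ has a nonzero kernel on $T$.*

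*Proof.* The nilpotent part $J_{\rm n}$ of $J$ is central in $\mathfrak g_J$. Hence $J_{\rm n}$ and $[q,J_{\rm n}]$ are both orthogonal to $\mathfrak g_J$. For $a=\xi\operatorname{Ad}_gJ_{\rm n}$, with $\xi$ an arbitrary scalar, it follows that $\partial a\in T$. Moreover $M\partial a=[S,a]=0$. ∎

The covector $a$ annihilates $T$, while $Pa$ is nonzero and lies in $T$. This is what the first restriction theorem of [20] excludes.

## 3 Geometric interpretation

### 3.1 The Poisson–Nijenhuis structure

Consider
$$\Gamma_\lambda=(\partial-\lambda\operatorname{ad}_S)^{-1},\qquad F_\lambda=\partial\,\Gamma_\lambda=(1-\lambda M)^{-1},\qquad \Pi_\lambda=F_\lambda Q=QF_\lambda^* .$$
The operator $\Pi_\lambda$ is skew-adjoint. By (2), these inverses exist both as power series in $\lambda$ and as Laurent series in $\lambda^{-1}$. The two expansions are
$$F_\lambda=\sum_{k\ge0}\lambda^kM^k,\qquad F_\lambda=\sum_{0\le k<\nu}\lambda^kM^k(1-E)-\sum_{k\ge1}\lambda^{-k}N^k.\tag{3}$$
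In either one, differentiation along a tangent vector $Z$ gives
$$(F_\lambda)_ZX=\lambda F_\lambda[Z,\Gamma_\lambda X],\qquad(\Pi_\lambda)_Z\alpha=F_\lambda[Z,F_\lambda^*\alpha].\tag{4}$$
We use (4) as a definition when $Z$ is not tangent.

**Proposition 3.** *Let $\lambda,\mu$ be independent variables, each with either expansion in (3). For all $\mathfrak g$-valued arguments,*
$$\tau(F_\lambda,F_\mu)=0,\qquad[\Pi_\lambda,\Pi_\mu]=0,\qquad\mathcal C(\Pi_\mu,F_\lambda)=0 .$$

*Proof. The torsion.* Put $a=\Gamma_\lambda Y$ and $b=\Gamma_\mu X$. Then $Y=a_x-\lambda[S,a]$ and $X=b_x-\mu[S,b]$. By (4),
$$\begin{aligned}\tau(F_\lambda,F_\mu)&=F_\lambda F_\mu\big\{\lambda(1-\mu M)[b_x,a]-\mu(1-\lambda M)[a_x,b]-\lambda[X,a]+\mu[Y,b]\big\}\\&=\lambda\mu F_\lambda F_\mu\big\{M\partial[a,b]-[S,[a,b]]\big\}=0.\end{aligned}$$

*The Schouten bracket.* Write $s=\operatorname{ad}_S$ and $m=M^*=\partial^{-1}s$, so that $F^*_\lambda=(1-\lambda m)^{-1}$. The form
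$$\varphi(a,b,d)=\int\langle[a,b],d\rangle$$
is totally skew. Let a subscript $i$ indicate that an operator acts on its $i$-th argument. Then
$$\varphi\circ(s_1+s_2+s_3)=0,\qquad\varphi\circ(\partial_1+\partial_2+\partial_3)=0,\tag{5}$$
and (4) gives
$$\int\langle\beta,(\Pi_\lambda)_Z\alpha\rangle=\varphi(F_\lambda^*\alpha,F_\lambda^*\beta,Z).$$

Make the invertible substitution $\alpha=(1-\lambda m)(1-\mu m)a$, and express $\beta,\gamma$ through $b,d$ in the same way. Then $[\Pi_\lambda,\Pi_\mu]$ is $\varphi$ composed with
$$\sum_{\rm cyc}s_3\big\{(1-\mu m_1)(1-\mu m_2)(1-\lambda m_3)+(\lambda\leftrightarrow\mu)\big\}.$$
The expression in braces is $\sigma+(\lambda-\mu)^2m_1m_2$. Here
$$\sigma=2-(\lambda+\mu)e_1+2\lambda\mu e_2-\lambda\mu(\lambda+\mu)e_3,$$
and the $e_j$ are the elementary symmetric functions of $m_1,m_2,m_3$. Since $s_i=\partial_im_i$, the cyclic sum equals
$$(s_1+s_2+s_3)\sigma+(\lambda-\mu)^2(\partial_1+\partial_2+\partial_3)m_1m_2m_3 .$$
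By (5) it contributes zero.

*The concomitant.* Keep the substitution for $\alpha,\beta$. Put $n=\partial-\lambda s$ and $X=nd$, and note that $nm=s(1-\lambda m)$. The five terms of $\mathcal C(\Pi_\mu,F_\lambda)$, in order, are $\varphi$ composed with
$$\begin{aligned}
t_1&=-\lambda n_1m_1(1-\mu m_2),\\
t_2&=-\lambda(1-\mu m_1)n_2m_2,\\
t_3&=-\partial_3(1-\lambda m_1)(1-\lambda m_2)\equiv n_1(1-\lambda m_2)+n_2(1-\lambda m_1),\\
t_4&=n_3(1-\lambda m_1)\equiv-(n_1+n_2)(1-\lambda m_1),\\
t_5&=-\lambda n_3(1-\mu m_1)m_2\equiv\lambda(n_1+n_2)(1-\mu m_1)m_2,
\end{aligned}$$
where $\equiv$ uses (5). Now $t_3+t_4\equiv\lambda n_1(m_1-m_2)$ and $t_2+t_5\equiv\lambda n_1(1-\mu m_1)m_2$. These two expressions add up to $-t_1$. ∎

Each identity is bilinear in the two series, so it holds for any two of their coefficients. By (3), the coefficients of $F_\lambda$ include all the operators $M^k$ and $-N^k$ with $k\ge1$, as well as the identity. When $H=G$, all derivatives in the resulting identities are taken along tangent vectors. We have proved the following.

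**Theorem 1.** *On every adjoint orbit of $\mathfrak g$, the pair $(Q,N)$ is a P-N structure. More generally, all $N^k$ and $M^k$ are Nijenhuis tensors. The operators $N^kQ$ and $M^kQ$, $k\ge0$, are pairwise compatible Poisson tensors, and each forms a P-N structure with $N$.*

### 3.2 The kernel and the Casimir densities

Theorem 1 does not say how large $N$ is; a priori it could vanish. We now determine its rank for $H=G$.

For $q\in\mathfrak g$, consider the form $\omega_q(a,b)=\langle q,[a,b]\rangle$ on $\mathfrak g_J$. Let $\mathfrak s$ be its radical for generic $q$. We use Elashvili's conjecture, whose proof was completed by Charbonnel and Moreau [3]: *the centralizer of any element of a reductive Lie algebra has index equal to the rank of the algebra.* Thus $\dim\mathfrak s=r$. Define
$$c=\text{the corank of the Killing form restricted to }\mathfrak s .$$

In the moving frame, the elements of $T\cap\ker M$ are the vectors $\nabla a$ with $a\in\mathfrak g_J\otimes D$ and $\nabla a\perp\mathfrak g_J$. Hence $T\cap\ker M$ is isomorphic to the radical of
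$$C(a,b)=\langle a_x,b\rangle+\omega_q(a,b),\qquad a,b\in\mathfrak g_J\otimes D.\tag{6}$$
We regard (6) as a skew-Hermitian form over $D$, whose matrix is a first-order differential operator.

We compute its corank by an induction on the unipotent radical, modelled on the orbit method of Kirillov and Duflo. The induction requires a more general statement.

**Proposition 4.** *Let $k$ be an algebraically closed differential field of characteristic zero. Let $V$ be the Lie algebra of a connected linear algebraic group over $k$, and $\rho$ a matrix representation of the group with unipotent kernel. Let $q$ be a linear form on $V$ with values in a differential extension of $k$. Assume that its values on $\ker\rho$ lie in $k$, and that its values on a basis of a complement are differentially independent over $k$. Put*
$$\kappa(a,b)=\operatorname{tr}\rho(a)\rho(b),\qquad\omega(a,b)=q([a,b]),\qquad C(a,b)=\operatorname{tr}\big(\rho(a)_x\,\rho(b)\big)+\omega(a,b).$$
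*Then*
$$\operatorname{corank}C=\operatorname{corank}\omega-\operatorname{rank}\big(\kappa|_{\operatorname{rad}\omega}\big).\tag{7}$$

*Proof.* We use induction on $\dim V$.

*Step 1.* Conjugating $\rho$ by an invertible matrix $u$ over $k$ adds $\operatorname{tr}(u^{-1}u_x\,\rho([a,b]))$ to the first term of $C$. We can compensate for this by shifting $q$ by a form that is defined over $k$ and vanishes on $\ker\rho$. The shifted form satisfies the hypotheses. It is a generic point of the same affine space over $k$, so the right side of (7) is unchanged.

We may therefore take $\rho$ block triangular with irreducible diagonal blocks. The off-diagonal blocks contribute to neither trace, and we discard them. Then $\ker\rho$ becomes the Lie algebra $U$ of the unipotent radical. Replace $k$ by the algebraic closure of the differential field generated over $k$ by the values of $q$ on $U$. The hypotheses hold again.

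*Step 2.* Let
$$V'=\{a\in V:q([a,U])=0\}.$$
This is the Lie algebra of the stabilizer of $q|_U$, and it is defined over $k$. The restrictions of $\rho$ and $q$ to $V'$ satisfy the hypotheses, because $V'/(V'\cap U)$ embeds in $V/U$.

The forms $C$ and $\omega$ agree whenever one argument lies in $U$. Hence, after extension of scalars, $V'$ is the orthogonal complement of $U$ for both forms, and $U\cap\operatorname{rad}C=U\cap\operatorname{rad}\omega$. For $B=C$ or $B=\omega$ we have $U^{\perp\perp}=U+\operatorname{rad}B$, and therefore
$$\operatorname{rad}(B|_{V'})=(U\cap V')+\operatorname{rad}B .$$
Passing to $V'$ thus raises both coranks in (7) by the same number. It preserves the last term of (7), since $U\subset\operatorname{rad}\kappa$. If $V'\ne V$, the induction hypothesis applies.

*Step 3.* If $V'=V$, then $U$ lies in the radicals of both forms. Write $V=\mathfrak l\oplus U$ with $\mathfrak l$ a reductive Levi factor. The representation $\rho$ is faithful on $\mathfrak l$, so $\kappa$ is nondegenerate there. Thus $C|_{\mathfrak l}$ has an invertible leading coefficient, and $\operatorname{corank}C=\dim U$.

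The form $q|_{\mathfrak l}$ is generic. Hence $\operatorname{rad}\omega$ is the sum of $U$ and a Cartan subalgebra of $\mathfrak l$, on which $\kappa$ is nondegenerate. This gives (7). ∎

Applying Proposition 4 to $V=\mathfrak g_J$, with the representation on $\mathfrak g$, we obtain
$$\dim(T\cap\ker M)=\operatorname{corank}C=c.\tag{8}$$

Next we interpret $c$ in the Weyl group. Consider
$$\gamma=J+tq+t^2y .$$
Here $q$ is generic, and $y$ is either zero or a power series with generic coefficients independent of $q$. Let $F$ be an algebraically closed field containing all these coefficients.

For $y=0$, the discriminant of $\gamma$ is a polynomial in $t$ whose top coefficient is the discriminant of $q$. So $\gamma$ is regular semisimple over $F((t))$ in both cases. For some $\ell$ it is conjugate over $F((t^{1/\ell}))$ to an $\mathfrak h$-valued series $\eta$, and
$$\eta(e^{2\pi\mathrm i/\ell}t^{1/\ell})=w\,\eta(t^{1/\ell})$$
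for an element $w$ of the Weyl group.

For nilpotent $J$ and generic $y$, the conjugacy class of $w$ is the image of $\mathcal O$ under the Kazhdan–Lusztig map [11]; see also [22]. We call $w$, for generic $y$, the *Kazhdan–Lusztig element* of $\mathcal O$ for any $J$.

The next statement is close to the dimension formula for affine Springer fibres [2, 11]. We give a proof because we need the case $y=0$ and the link with $\mathfrak s$. The valuation is normalized by $\operatorname{val}t=1$.

**Proposition 5.** *For either choice of $y$,*
$$c=\operatorname{rank}(1-w),\qquad\sum_{\alpha\in\Delta}\operatorname{val}\alpha(\eta)=\dim\mathfrak g_J-r+c .$$

*Proof.* Let $\mathcal L=\mathfrak g\otimes F[[t]]$, a self-dual lattice. Let $\mathfrak c$ be the centralizer of $\gamma$ over $F((t))$, and put
$$\mathfrak z=\mathfrak c\cap\mathcal L,\qquad\mathcal L'=\mathfrak c^\perp\cap\mathcal L .$$
The lattice $\mathfrak z^\vee\subset\mathfrak c$ dual to $\mathfrak z$ is the orthogonal projection of $\mathcal L$. In particular $\mathcal L/(\mathfrak z\oplus\mathcal L')\cong\mathfrak z^\vee/\mathfrak z$.

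The map $\operatorname{ad}_\gamma$ on $\mathcal L$ has $\dim\mathcal O$ elementary divisors equal to $1$. The number equal to $t$ is $\operatorname{rank}\omega_q=\dim\mathfrak g_J-r$. Together these exhaust its rank $\dim\mathfrak g-r$. Hence $[\gamma,\mathcal L]$ has colength $\dim\mathfrak g_J-r$ in $\mathcal L'$, and
$$\sum_\alpha\operatorname{val}\alpha(\eta)=\operatorname{length}\big(\mathcal L'/[\gamma,\mathcal L']\big)=\dim\mathfrak g_J-r+\operatorname{length}(\mathfrak z^\vee/\mathfrak z).\tag{9}$$
The equation $[\gamma,a]=0$ modulo $t^2$ shows that $\mathfrak z/t\mathfrak z\subset\mathfrak s$. Both spaces have dimension $r$, so they are equal.

The conjugation taking $\gamma$ to $\eta$ identifies $\mathfrak c$ with the series $\sum_jh_jt^{j/\ell}$ in $\mathfrak h$ such that $wh_j=e^{2\pi\mathrm ij/\ell}h_j$. Filter $\mathfrak c$ by valuation. The lattice dual to $\mathfrak c_{\ge0}$ is then $\mathfrak c_{>-1}$. Elements of $\mathcal L$ have integral eigenvalues, so $\mathfrak z\subset\mathfrak c_{\ge0}$.

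For the opposite inclusion, differentiate with respect to $q$ in a direction $b\in\mathfrak g$. This derivation $\delta$ extends to $F$ and acts on series coefficientwise. We have $\delta\gamma=tb$, so $\delta\eta$ is the projection of $tb$ to $\mathfrak c$. The constant term of $\eta$ is conjugate to the semisimple part of $J$, so $\delta$ kills it. Consequently $t\mathfrak z^\vee\subset\mathfrak c_{>0}$, that is, $\mathfrak z^\vee\subset\mathfrak c_{>-1}$. Taking duals gives $\mathfrak z=\mathfrak c_{\ge0}$.

Thus $\mathfrak z^\vee/\mathfrak z=\mathfrak c_{>-1}/\mathfrak c_{\ge0}$. This module has length $\operatorname{rank}(1-w)$ and is killed by $t$. Its length is therefore also the corank of the Killing form on $\mathfrak z/t\mathfrak z=\mathfrak s$, which is $c$. Both claims now follow, using (9). ∎

The last ingredient is a lower bound for the rank of $N$. It holds for any $H$.

**Proposition 6.** *For generic $q\in\operatorname{Lie}H$ and an indeterminate $\xi$,*
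$$\operatorname{rank}N\ge\deg_\lambda\det\big(\xi+\operatorname{ad}_{q-\lambda J}\big).$$

*Proof.* In the moving frame $M=\operatorname{ad}_J\nabla^{-1}$. Its coefficients lie in the differential field $K_q$ generated by $q$. The product
$$f\star f'=\sum_{j\ge0}\frac{\varepsilon^j}{j!}\,\partial_\xi^jf\;\partial_x^jf'$$
makes $K_q(\xi)((\varepsilon))$ a skew field. The assignment $\partial_x^iq\mapsto\varepsilon^{-1}\partial_x^iq$, $\partial\mapsto\varepsilon^{-1}\xi$ embeds $K_q[\partial]$ in it, and hence also the skew field of fractions of $K_q[\partial]$.

Under this embedding $\varepsilon^{-1}M$ becomes a power series in $\varepsilon$ with constant term
$$M_0=\operatorname{ad}_J(\xi+\operatorname{ad}_q)^{-1}.$$
A square submatrix of $\varepsilon^{-k}M^k$ with invertible constant term is invertible. So $\operatorname{rank}M^k\ge\operatorname{rank}M_0^k$ for all $k$. The latter rank is at least the number of nonzero eigenvalues of $M_0$, which is $\deg_\lambda\det(1-\lambda M_0)$. ∎

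**Theorem 2.** *Let $\mathcal O$ be a nonzero adjoint orbit with Kazhdan–Lusztig element $w$, and put $c=\operatorname{rank}(1-w)$. Then:*

1. *$T=M(T)\oplus(T\cap\ker M)$, and the second summand has dimension $c$. The tensor $N$ inverts $M$ on the first summand and vanishes on the second. In particular,*
$$\operatorname{rank}N=\dim\mathcal O-\operatorname{rank}(1-w)>0 .$$
2. *There are $G$-invariant rational functions $I_1,\dots,I_c$ of $S,S_x,\dots$ whose linearizations are independent over $D$ and have common kernel $\operatorname{im}N$ in $T$. They are Casimir densities of $NQ$, and $N$ is invertible along their level sets.*
3. *Along these level sets, $NQ$ is the Dirac restriction of $P=\partial$. That is, $NQ\alpha=\partial\tilde\alpha$, where $\tilde\alpha$ agrees with $\alpha$ on $\operatorname{im}N$ and $\partial\tilde\alpha\in\operatorname{im}N$.*

*Proof.* 1. Put $\lambda=-1/t$. Then $q-\lambda J=\gamma/t$ with $y=0$. Propositions 6 and 5 give
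$$\operatorname{rank}N\ge\sum_{\alpha\in\Delta}\max\big(0,1-\operatorname{val}\alpha(\eta)\big)\ge|\Delta|-(\dim\mathfrak g_J-r+c)=\dim\mathcal O-c .$$
On the other hand, $\operatorname{im}N\subset M(T)$, and $\dim M(T)=\dim\mathcal O-c$ by (8). Hence $\operatorname{im}N=M(T)$, and $M$ is invertible on this space. This gives the direct sum. The rank is positive because $c\le r$, while a nonzero orbit has dimension at least $2r$.

2. Let $\bar q=\langle q,\cdot\rangle|_{\mathfrak g_J}$. A change of frame $g\mapsto gu$, with $u(x)\in G_J$, replaces $q$ by $\operatorname{Ad}_u^{-1}q+u^{-1}u_x$. This induces an action on $\bar q$, whose infinitesimal form is the operator $C$ of (6).

For each $j$, the algebraic group of $(j+1)$-jets of $u$ acts on the $j$-jets of $\bar q$. The conormal space to a generic orbit consists of the rows $B$ of differential operators of order at most $j$ such that $BC=0$. By Rosenlicht's theorem [17], rational invariants separate generic orbits, so their differentials span this space.

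By (8), the rows with $BC=0$ span a space of dimension $c$ over $D$. Clearing denominators and taking $j$ large, we find invariants $I_1,\dots,I_c$ with independent linearizations. They do not depend on the frame, so they are $G$-invariant elements of $K$.

The variation $\delta g=gv$ gives $\delta q=\nabla v$. Since $\nabla$ is invertible, every variation of $\bar q$ arises in this way. So the linearizations remain independent on $T$.

In the moving frame, an element of $M(T)$ is $[J,v]$ with $\nabla v\perp\mathfrak g_J$. For such $v$ we have $\delta\bar q=0$. Hence $M(T)$ lies in the common kernel of the linearizations, and by dimension it equals that kernel.

3. Put $\tilde\alpha=\partial^{-1}NQ\alpha$. Then $[S,\tilde\alpha]=EQ\alpha$, so $[S,\alpha-\tilde\alpha]\in\ker M$ by part 1. This says that $M^*(\alpha-\tilde\alpha)$ commutes with $S$, and hence is orthogonal to $T$. Therefore $\alpha-\tilde\alpha$ annihilates $M(T)$. ∎

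**Remark.** By Propositions 1 and 2, $c=0$ exactly when $J$ is semisimple. For distinguished nilpotent $J$, the Killing form vanishes on $\mathfrak g_J$, and $c=r$. In general the definition through $\mathfrak s$ reduces the computation of $c$ to the nilpotent part of $J$ in the centralizer of its semisimple part.

The Kazhdan–Lusztig map of the classical algebras is computed in [11, 18], and exceptional algebras are treated in [12]. For $\mathfrak{sl}(n)$ the cycle type of $w$ is the Jordan type of $J$, so $c$ is $n$ minus the number of Jordan blocks.

### 3.3 Examples

**The nilpotent cone of $\mathfrak{sl}(2)$.** Take the standard basis $e,h,f$ and $J=e$. Here $c=1$, and the Casimir density is defined by $[S,S_x]=2IS$. The kernel of $N$ consists of the vectors $(\xi S)_x$, which reparametrize $x$.

On the level set $I=1$ we can choose a frame with $q=f+ue$. For $v=ae+bh+df$,
$$\nabla v=(a_x-2ub)e+(b_x-a+ud)h+(d_x+2b)f .$$
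This lies in $T$ when $b=-d_x/2$, and then $[e,v]=d_xe+dh$. Requiring $\nabla v=\tilde d_xe+\tilde dh$ and eliminating $a$, we find that $N$ acts by
$$d\longmapsto\tilde d=\partial^{-1}\big(-\tfrac14\partial^3+u\partial+\tfrac12u_x\big)d .$$
So on the nilpotent orbit the construction produces the Lenard operator of the KdV hierarchy.

**The short root orbit of $G_2$.** Here $\dim\mathcal O=8$ and $\mathfrak g_J=(\mathfrak{sl}(2)\ltimes\mathbb C^2)\oplus\mathbb CJ$. The Killing form vanishes on $\mathfrak s$, so $c=2$ and $\operatorname{rank}N=6$.

Let $A\in\mathfrak{sl}(2)$ and $z\in\mathbb C^2$ be the components of $\bar q$ along the first summand. The Casimir densities can be taken to be $\langle q,J\rangle$ and $\det(z,z_x+Az)$. The second contains $S_{xx}$, so it is not a function of $S$ and $S_x$ alone.

## 4 Reductions

### 4.1 Algebraic aspects

Let $\theta$ be an automorphism of $\mathfrak g$, inner or outer, of finite order $p$. Put $\zeta=e^{2\pi\mathrm i/p}$, and let $\mathfrak g_j$ be the eigenspace of $\theta$ with eigenvalue $\zeta^j$. The Mikhailov condition $\theta(L(\lambda))=L(\zeta\lambda)$ means that $S\in\mathfrak g_1$.

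We therefore take any nonzero $J\in\mathfrak g_1$, and let $H$ be the connected subgroup with Lie algebra $\mathfrak g_0$. The operators $M$ and $N$ are formed over the corresponding field $K$.

The space $T$ is the sum of the subspaces $T_j=[S,\mathfrak g_{j-1}\otimes D]$. The tangent space to the reduced manifold is $T_1$, and covectors are represented by elements of $\mathfrak g_{-1}\otimes D$.

We have $\theta Q\theta^{-1}=\zeta Q$ and $\theta M\theta^{-1}=\zeta M$. Hence $\theta$ preserves the decomposition (2), and $\theta N\theta^{-1}=\zeta^{-1}N$. Thus $Q$ and $M$ raise the degree by one, while $N$ lowers it by one.

### 4.2 Geometric aspects

**Theorem 3.** *For every $\theta$ of order $p$ and every nonzero $J\in\mathfrak g_1$, the following hold on the reduced manifold of potentials.*

1. *The operators $N^{kp-1}Q$ $(k\ge1)$ and $M^{kp+1}Q$ $(k\ge0)$ are pairwise compatible Poisson tensors. Each forms a P-N structure with $N^p$.*
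2. *The tensor $N^p$ is invertible on $T_1$ if and only if $J$ is semisimple. In that case it is given by iterating the formula of Proposition 1.*
3. *For generic $q\in\mathfrak g_0$,*
$$\operatorname{rank}N^p|_{T_1}\ge\frac1p\deg_\lambda\det\big(\xi+\operatorname{ad}_{q-\lambda J}\big).$$

*Proof.* 1. Each listed operator raises the degree by $2$ modulo $p$ and takes values in $T$. It therefore maps $\mathfrak g_{-1}\otimes D$ into $T_1$. Also $N^p$ preserves $T_1$.

Take the corresponding coefficients in Proposition 3, with covectors of degree $-1$ and vectors in $T_1$. Every derivative that occurs is along a vector of $T_1$, so (4) gives the true derivative on the reduced manifold. The required identities follow. The relation $R\Pi=\Pi R^*$ follows from $F_\lambda Q=QF_\lambda^*$.

2. For semisimple $J$, use Proposition 1. Otherwise $J_{\rm n}\in\mathfrak g_1$, by uniqueness of the Jordan decomposition. The vector constructed in Proposition 2 then lies in $T_1$, and it is killed by $N=N^2M$.

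3. The space $\operatorname{im}N$ is graded, and $M$ permutes its $p$ components cyclically by isomorphisms. The component of degree one is $N^p(T_1)$. Now apply Proposition 6. ∎

**Remark.** A real reduction can be imposed as well. Suppose an antilinear involution of $\mathfrak g$ preserves each $\mathfrak g_j$ and fixes $J$. Then $M$ and the decomposition (2) are defined over $\mathbb R$, and hence so are all the tensors above. For $\mathfrak{sl}(n)$ with its compact form, $p=2$, inner $\theta$ and regular $J$, the pair $(NQ,N^2)$ is the P-N structure of [20] for the $\mathbb Z_2\times\mathbb Z_2$ reduction.

**Remark.** For nilpotent $J$ the size of $N^p$ depends on the reduction. Let $\mathfrak g=\mathfrak{sl}(3)$ and $\theta(X)=-X^t$, and let $J\neq0$ be symmetric and nilpotent. Then $\operatorname{tr}(q-\lambda J)^2$ is independent of $\lambda$, while
$$\det(q-\lambda J)=-\lambda\operatorname{tr}(q^2J)\neq0 .$$
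The six roots grow like $\lambda^{1/3}$, so the bound in Theorem 3 equals $1$ and $N^2\ne0$.

In contrast, take $\mathfrak{sl}(2)$ with $\theta=\operatorname{Ad}\operatorname{diag}(1,-1)$ and $J=e$. Then $L$ is triangular and $N=0$.

## 5 Conclusions

The GZS system in pole gauge has a P-N structure for every simple Lie algebra, every adjoint orbit and every cyclic reduction of the form considered in Section 4. This answers the question of [20] about other algebras. It also extends the theory to the non-semisimple orbits, where the Poisson tensor $\partial_x$ cannot be restricted directly. Without reductions, the obstruction is measured by the Kazhdan–Lusztig map, and it disappears once $\operatorname{rank}(1-w)$ local densities are fixed.

For non-semisimple $J$ with $p>1$ we have only a lower bound for the rank of $N^p$, and we do not know whether it is always attained. Our results concern the formal tensors. We have not treated their realization under particular boundary conditions, or the locality of the flows they generate on non-semisimple orbits.

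## References

1. Anco S.C., Asadi E., Hasimoto variables, generalized vortex filament equations, Heisenberg models and Schrödinger maps arising from group-invariant NLS systems, arXiv:1901.01879.
2. Bezrukavnikov R., The dimension of the fixed point set on affine flag manifolds, *Math. Res. Lett.* **3** (1996), 185–189.
3. Charbonnel J.-Y., Moreau A., The index of centralizers of elements of reductive Lie algebras, *Doc. Math.* **15** (2010), 387–421.
4. De Sole A., Kac V.G., Non-local Poisson structures and applications to the theory of integrable systems, *Jpn. J. Math.* **8** (2013), 233–347.
5. De Sole A., Kac V.G., Valeri D., Dirac reduction for Poisson vertex algebras, *Comm. Math. Phys.* **331** (2014), 1155–1190.
6. Drazin M.P., Pseudo-inverses in associative rings and semigroups, *Amer. Math. Monthly* **65** (1958), 506–514.
7. Gerdjikov V.S., Mikhailov A.V., Valchev T.I., Reductions of integrable equations on A.III-type symmetric spaces, *J. Phys. A* **43** (2010), 434015.
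8. Gerdjikov V.S., Vilasi G., Yanovski A.B., *Integrable Hamiltonian Hierarchies: Spectral and Geometric Methods*, Springer, 2008.
9. Gerdjikov V.S., Yanovski A.B., Gauge covariant theory of the generating operator. I, *Comm. Math. Phys.* **103** (1986), 549–568.
10. Grahovski G.G., The generalised Zakharov–Shabat system and the gauge group action, *J. Math. Phys.* **53** (2012), 073512.
11. Kazhdan D., Lusztig G., Fixed point varieties on affine flag manifolds, *Israel J. Math.* **62** (1988), 129–168.
12. Spaltenstein N., On the Kazhdan–Lusztig map for exceptional Lie algebras, *Adv. Math.* **83** (1990), 48–74.
13. Magri F., Morosi C., A geometrical characterization of integrable Hamiltonian systems through the theory of Poisson–Nijenhuis manifolds, Quaderno S19, Università di Milano, 1984.
14. Magri F., Morosi C., Ragnisco O., Reduction techniques for infinite-dimensional Hamiltonian systems: some ideas and applications, *Comm. Math. Phys.* **99** (1985), 115–140.
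15. Mikhailov A.V., The reduction problem and the inverse scattering method, *Phys. D* **3** (1981), 73–117.
16. Ragnisco O., Zullo F., Continuous and discrete (classical) Heisenberg spin chain revised, arXiv:nlin/0701006.
17. Rosenlicht M., Some basic theorems on algebraic groups, *Amer. J. Math.* **78** (1956), 401–443.
18. Spaltenstein N., Polynomials over local fields, nilpotent orbits and conjugacy classes in Weyl groups, *Astérisque* **168** (1988), 191–217.
19. Yanovski A.B., Gauge-covariant theory of the generating operators associated with linear problems of Caudrey–Beals–Coifman type in canonical and in pole gauge with and without reductions, in *Proc. BGSIAM'14*, Sofia, 2015, 2–43.
20. Yanovski A.B., Vilasi G., Geometric theory of the recursion operators for the generalized Zakharov–Shabat system in pole gauge on the algebra $\mathrm{sl}(n,\mathbb C)$ with and without reductions, *SIGMA* **8** (2012), 087.
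21. Yanovski A., Vilasi G., Recursion operators for CBC system with reductions. Geometric theory, *Nuovo Cimento C* **38** (2015), 172.
22. Yun Z., Minimal reduction type and the Kazhdan–Lusztig map, arXiv:2010.13642.
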